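# Homologous integer circulations on non-orientable surfaces: homology modulo 4g suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morell, Seidel and Weltge compute a minimum-cost non-negative integer circulation in a given homology class of a non-orientable surface, in time polynomial of degree growing with the Euler genus $g$. We give a deterministic algorithm running in time $(4g)^{g-1}$ times a polynomial of fixed degree. It allows arbitrary costs, capacities and demands. It remains fixed-parameter tractable when $k$ integer variables with arbitrary coefficients are added. We also show that the convex hull of the solutions is obtained by imposing the homology class only modulo $4g$ and then adding the real homology equations. This modulus is optimal up to a constant factor. The main tool is a dimension-free rounding theorem for inequalities $\pm z_u\pm z_v\le\beta$.

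## 1. Introduction

Let $D$ be a digraph with $n$ nodes and arc set $E$, cellularly embedded in a surface of Euler genus $g$, with face set $F$. The columns of $\partial\in\mathbb Z^{E\times F}$ are the facial circulations. The problem studied in [MSW] is
$$\min\{c^{\mathsf T}x:\ x\in y+\partial\mathbb Z^F,\ x\ge0\},\tag{1}$$
where $c\ge 0$ and $y$ is an integer circulation. Throughout, "poly" means a polynomial of absolute constant degree in the binary input length.

### 1.1 Previous results

On orientable surfaces, (1) is solvable in polynomial time [CEN, DHK], and the real homology equations describe its integer hull [MSW]. For non-orientable surfaces the following is known.

* Morell, Seidel and Weltge [MSW], extending [CFHJW], solve (1) in polynomial time for fixed $g$. They use an auxiliary graph with $2n(4n+1)^{g-1}$ nodes, and they prove NP-hardness for unbounded $g$. They ask about general costs and bounds, about flows with demands, and about fixed-parameter tractability in $g$.
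* The theorem of Fiorini, Joret, Weltge and Yuditsky [FJWY] on bounded subdeterminants handles general costs, bounds and demands. Its exponent depends on $g$.
* Fiorini, Kober and McFarland [FKM] solve weighted stable set in time $n^{f(g+q)}$ on embedded graphs with at most $q$ vertex-disjoint odd faces. They conjecture fixed-parameter tractability in $g$, both for stable set in even-faced embeddings and for (1).

According to [FKM], Barish has claimed a proof of the stable set conjecture in a Lean repository without a write-up. I have not examined that proof. I claim no priority for the bare fixed-parameter statement on stable sets, or for what follows from it by known reductions. As reported, the claim specifies no parameter dependence, and it concerns neither polyhedra nor additional integer variables.

### 1.2 New results

A *cost function* is a convex piecewise linear function $\psi:\mathbb R\to\mathbb R\cup\{+\infty\}$ with rational data and an explicit list of integer breakpoints. Its domain is a non-empty closed interval with integer or infinite ends. To *solve* a problem means to find an optimum or to report infeasibility or unboundedness.

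**Theorem 1 (algorithm).** *Let $D$ be cellularly embedded in a non-orientable surface of Euler genus $g$. Let $y\in\mathbb Z^E$ be arbitrary, and let $\psi_e$, $e\in E$, be cost functions.*

*(a) The problem $\min\{\sum_e\psi_e(x_e): x\in y+\partial\mathbb Z^F\}$ can be solved deterministically in time $(4g)^{g-1}\cdot\mathrm{poly}$.*

*(b) For any $B\in\mathbb Z^{E\times k}$, the same objective can be minimized over $x=y+\partial\eta+Bt$, with $\eta\in\mathbb Z^F$ and $t\in\mathbb Z^k$, in time $2^{O(k^2\log(k+1))}(4g)^{g-1}\cdot\mathrm{poly}$. Arbitrary rational linear constraints on $t$ are allowed.*

Part (a) answers the three questions of [MSW] simultaneously and proves the conjecture of [FKM] on (1). In part (b) the entries of $B$ are encoded in binary. For example, one can optimize over all homology classes satisfying given linear constraints, or attach $k$ further 2-cells to the surface in any way.

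Now let $\Lambda$ be the lattice of integer circulations and let $y\in\Lambda$. Put $L(D,y)=y+\partial\mathbb R^F$ and
$$P(D,y)=\operatorname{conv}\{x\ge0: x\in y+\partial\mathbb Z^F\},$$
$$Q_M(D,y)=\operatorname{conv}\{x\ge0: x\in y+\partial\mathbb Z^F+M\Lambda\}.$$

**Theorem 2 (integer hull).**

*(a) On a non-orientable surface of Euler genus $g$, every multiple $M$ of $4$ with $M\ge4g$ satisfies*
$$P(D,y)=Q_M(D,y)\cap L(D,y).$$
*Moreover, $P(D,y)$ has an extended formulation of size $O((4g)^{g-1}n|E|)$.*

*(b) For every $M\ge1$, the equality fails for some instance of Euler genus at most $4M+5$.*

Both theorems rest on the next result, which involves no topology. We write $s_+=\max(s,0)$.

**Theorem 3 (rounding).** *Let $z^1,\dots,z^d\in\mathbb Z^V$, let $\lambda_1,\dots,\lambda_d>0$ sum to $1$, and let $M\ge4d$ be a multiple of $4$. There is a random $\zeta\in\mathbb Z^V$ with*
$$\mathbb E\zeta=\sum_j\lambda_jz^j,\qquad \min_jz^j\le\zeta\le\max_jz^j\ \text{ coordinatewise},$$
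*and the following property. Let $a$ be an integer row vector with $\|a\|_1\le2$. Let $\beta,\beta_1,\dots,\beta_d$ be integers with $\beta_j\equiv\beta\pmod M$ and $\sum_j\lambda_j\beta_j=\beta$. Then*
$$\mathbb E\,(a\zeta-\beta)_+\le\sum_j\lambda_j(az^j-\beta_j)_+ .$$
*In particular, if $az^j\le\beta_j$ for all $j$, then $a\zeta\le\beta$ almost surely.*

Convexity of integer programs on residue classes of the right-hand side is known in other settings. In [ER, Li] the modulus depends on a dimension of the matrix. The result of [LL] concerns matching-type matrices, with two non-zeros per *column*. Theorem 3 treats two non-zeros per *row*, with a modulus independent of the numbers of variables and constraints. Section 6 shows that no modulus below $d-1$ works.

**Corollary 4.** *Let $G=(V,E)$ be a connected non-bipartite graph, given with a cellular embedding in any surface of Euler genus $g$ with $q$ odd faces. Put $\kappa=g+q$. A maximum-weight stable set can be found in time $(4\kappa)^{\kappa-1}\cdot\mathrm{poly}$, and the stable set polytope has an extended formulation of size $O((4\kappa)^{\kappa-1}|E|^2)$.*

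## 2. The rounding theorem

We first construct random thresholds. Here $\mathbf e_j$ is a unit vector and $\mathbf 1$ is the all-ones vector.

**Lemma 5.** *Let $\lambda_1,\dots,\lambda_d>0$ sum to $1$, and let $M=4m$ with $m\ge d$. There is a random function $H:(\mathbb Z/M\mathbb Z)^d\to[0,1]$ such that, for all $u$ and $j$:*

* *(H1) $H(u)$ is uniformly distributed on $[0,1]$;*
* *(H2) $H(\mathbf 1-u)=1-H(u)$;*
* *(H3) $H(u+\mathbf e_j)\le H(u)+\lambda_j$.*

*Proof.* Fix $m$ and use induction on $d$. Reorder so that $p=\lambda_1$ is the largest weight. Put $\tau_a=\min(1,ap)$ for $a=1,\dots,m$. Then $\tau_1=p$, and $\tau_m=1$ because $p\ge1/d\ge 1/m$.

For $\tau,\xi,h\in[0,1]$ define
$$\mathrm{lo}_\tau(\xi,h)=\begin{cases}\xi&\text{if }\xi\le\tau,\\ \tau+(1-\tau)h&\text{otherwise,}\end{cases}\qquad
\mathrm{hi}_\tau(\xi,h)=\begin{cases}\xi&\text{if }\xi\ge1-\tau,\\ (1-\tau)h&\text{otherwise.}\end{cases}$$
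These satisfy
$$\mathrm{hi}_\tau(1-\xi,1-h)=1-\mathrm{lo}_\tau(\xi,h).\tag{2}$$
For $\tau\le\tau'$ we have, pointwise,
$$\mathrm{lo}_{\tau'}\le\mathrm{lo}_\tau+(\tau'-\tau),\qquad \mathrm{hi}_{\tau}\le\mathrm{hi}_{\tau'}+(\tau'-\tau).\tag{3}$$
For the first inequality there are three cases. If $\xi\le\tau$, both values equal $\xi$. If $\tau<\xi\le\tau'$, then $\mathrm{lo}_{\tau'}\le\tau'$ and $\mathrm{lo}_\tau\ge\tau$. If $\xi>\tau'$, the difference is $(\tau'-\tau)(1-h)$. The second inequality follows from the first and (2).

Define functions $T_i$, indexed by $i\in\mathbb Z/M\mathbb Z$, by
$$T_a=\mathrm{lo}_{\tau_a},\qquad T_{2m+1-a}=\mathrm{hi}_{\tau_a}\qquad(1\le a\le m),$$
$$T_{i+2m}(\xi,h)=T_i(1-\xi,h).$$
They have four properties.

**(i)** If $\xi$ and $h$ are independent and uniform, then $T_i(\xi,h)$ is uniform.

Indeed, $\mathrm{lo}_\tau(\xi,h)$ is uniform on $[0,\tau]$ with probability $\tau$, and uniform on $[\tau,1]$ otherwise. The other cases follow by reflection.

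**(ii)** $T_{1-i}(\xi,1-h)=1-T_i(\xi,h)$.

For $1\le i\le m$ this is (2). The identity is preserved under $i\mapsto i+2m$ and $i\mapsto1-i$, which gives all residues.

**(iii)** $T_{i+1}\le T_i+p$.

It suffices to consider $1\le i\le 2m$. For $i\ne m,2m$, use (3). For $i=m$, both functions equal $\xi$. For $i=2m$, we need
$$\mathrm{lo}_p(1-\xi,h)\le\mathrm{hi}_p(\xi,h)+p.$$
If $\xi\ge1-p$, the left side is $1-\xi\le p$. Otherwise equality holds.

**(iv)** For fixed $\xi$, the function $T_i(\xi,\cdot)$ is affine with slope in $[0,1-p]$. This holds because every $\tau_a\ge p$.

Now let $\xi$ be uniform. If $d=1$, then $T_i$ does not depend on $h$, and $H(u)=T_u(\xi,\cdot)$ works.

If $d>1$, let $H'$ be given by induction for the weights $\lambda_j/(1-p)$, $j\ge2$, independently of $\xi$. Set
$$H(u)=T_{u_1}\bigl(\xi,H'(u_2,\dots,u_d)\bigr).$$
Then (i) gives (H1), (ii) gives (H2), and (iii) gives (H3) for $j=1$. For $j\ge2$, increasing $u_j$ by one raises $H'$ by at most $\lambda_j/(1-p)$. By (iv), it raises $H$ by at most $\lambda_j$. ∎

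The next map is a fractional polymorphism, in the language of valued constraint satisfaction, with an additional periodicity.

**Lemma 6.** *Under the same hypotheses there is a random map $\varphi:\mathbb Z^d\to\mathbb Z$ with $\mathbb E\varphi(X)=\lambda^{\mathsf T}X$ for all $X$, such that almost surely:*

1. *$X\le Y$ implies $\varphi(X)\le\varphi(Y)$;*
2. *$\varphi(-X)=-\varphi(X)$;*
3. *$\varphi(X+\beta\mathbf 1+MK)=\varphi(X)+\beta$ whenever $\beta\in\mathbb Z$, $K\in\mathbb Z^d$ and $\lambda^{\mathsf T}K=0$.*

*Proof.* Write $\lambda^{\mathsf T}X=\nu+\theta$ with $\nu\in\mathbb Z$ and $0\le\theta<1$. Using brackets for indicators, define
$$\varphi(X)=\nu+[\,H(X-\nu\mathbf 1)<\theta\,].$$
The expectation is correct by (H1). Property 3 holds because $H$ is $M$-periodic.

For property 1 it suffices to take $Y=X+\mathbf e_j$. If $\theta+\lambda_j\ge1$, then $\varphi(Y)\ge\nu+1\ge\varphi(X)$. Otherwise $\lambda^{\mathsf T}Y$ also has integer part $\nu$. By (H3), $H(X-\nu\mathbf 1)<\theta$ then implies $H(Y-\nu\mathbf 1)<\theta+\lambda_j$.

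Property 2 is clear when $\theta=0$. Otherwise $-\lambda^{\mathsf T}X=(-\nu-1)+(1-\theta)$, and (H2) gives
$$\varphi(-X)=-\nu-1+[\,H(X-\nu\mathbf 1)>\theta\,].$$
This equals $-\varphi(X)$ unless $H(X-\nu\mathbf 1)=\theta$. That event has probability zero, and there are only countably many $X$. ∎

*Proof of Theorem 3.* Put $Z_v=(z^1_v,\dots,z^d_v)$ and $\zeta_v=\varphi(Z_v)$, using the same $\varphi$ for all $v$. The mean is correct. The coordinate bounds follow from monotonicity and $\varphi(\beta\mathbf 1)=\beta$.

Write $az=\sigma z_u+\sigma'z_v$ with $\sigma,\sigma'\in\{0,\pm1\}$, allowing $u=v$. Put $X=\sigma Z_u$ and $Y=\sigma'Z_v$. By property 2, $a\zeta=\varphi(X)+\varphi(Y)$.

Let $\Delta_j=(X_j+Y_j-\beta_j)_+$ and $K_j=(\beta_j-\beta)/M$. Then $\lambda^{\mathsf T}K=0$ and
$$X-\Delta\le -Y+\beta\mathbf 1+MK.$$
Lemma 6 gives $\varphi(X-\Delta)\le\beta-\varphi(Y)$. Therefore
$$a\zeta-\beta\le\varphi(X)-\varphi(X-\Delta).$$
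The right side is non-negative and has mean $\lambda^{\mathsf T}\Delta$. ∎

## 3. The integer hull

We work in an algebraic setting that contains the surface case.

An integer matrix is *light* if every row has $\ell_1$-norm at most $2$. It is *connected* if the graph on its columns is connected, where two columns are adjacent when some row is non-zero in both.

A *pair* $(A,N)$ consists of $A\in\mathbb Z^{E\times V}$ and $N\in\mathbb Z^{W\times E}$ such that $A$ and $N^{\mathsf T}$ are light and $NA=0$. Its *defect* is
$$r=\dim\ker N-\operatorname{rank}A.$$
Put $\Lambda=\ker N\cap\mathbb Z^E$ and $\Lambda_0=A\mathbb R^V\cap\mathbb Z^E$. The following lemma is standard.

**Lemma 7.** *If $A$ is light and $Az$ is integral, then $Az\in A(\frac12\mathbb Z^V)$. If $A$ is also connected, then $A\mathbb Z^V$ has index at most $2$ in $\Lambda_0$.*

*Proof.* Treating components separately, assume that $A$ is connected. Choose $\varepsilon\in\{\pm1\}^V$ that is annihilated by the rows corresponding to a spanning tree. If $Az$ is integral, all $\varepsilon_vz_v$ are congruent modulo $1$. So $z\in\theta\varepsilon+\mathbb Z^V$ for some $\theta$ with $\theta A\varepsilon$ integral.

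Either $A\varepsilon=0$, or $A\varepsilon$ has an entry $\pm1$ or $\pm2$ and hence $2\theta\in\mathbb Z$. In both cases $Az\in A\mathbb Z^V+\{0,\frac12A\varepsilon\}$. ∎

For the rest of this section, let $(A,N)$ be a pair of defect $r$ with $A$ connected. Let $b\in\Lambda$, and let $M\ge4(r+1)$ be a multiple of $4$. Define
$$S=\{x\ge0:x\in b+A\mathbb Z^V\},\qquad S_M=\{x\ge0:x\in b+A\mathbb Z^V+M\Lambda\},$$
and $L=b+A\mathbb R^V$.

Since $\Lambda/\Lambda_0$ is torsion-free, we can write $\Lambda=\Lambda_0\oplus\Lambda_1$ with $\Lambda_1\cong\mathbb Z^r$. As $M$ is even, Lemma 7 gives
$$A\mathbb Z^V+M\Lambda=A\mathbb Z^V\oplus M\Lambda_1.\tag{4}$$
Hence the group $\Gamma=\Lambda/(A\mathbb Z^V+M\Lambda)$ has order at most $2M^r$.

Combining a group relaxation with linear equations is a classical idea [BS]. The point of the next proposition is that this small group already makes the relaxation exact.

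**Proposition 8.** $\operatorname{conv}S=\operatorname{conv}S_M\cap L$.

*Proof.* The inclusion $\subseteq$ is clear. Let $\bar x=\sum_{j=1}^d\lambda_jx^j\in L$ be a convex combination of points of $S_M$.

All $x^j-b$ lie in $\ker N$, in which $A\mathbb R^V$ has codimension $r$. So the polytope
$$\Bigl\{\mu\ge0:\ \sum_j\mu_j=1,\ \sum_j\mu_jx^j\in L\Bigr\}$$
is defined by non-negativity and $r+1$ equations. Its vertices have at most $r+1$ non-zero entries, and $\lambda$ is a convex combination of them. We may therefore assume that $d\le r+1$ and all $\lambda_j>0$.

By (4), write $x^j=b+Az^j+Mh^j$ with $z^j\in\mathbb Z^V$ and $h^j\in\Lambda_1$. Since $\bar x\in L$, the vector $\sum_j\lambda_jh^j$ lies in both $A\mathbb R^V$ and the span of $\Lambda_1$. Hence it is zero.

The inequalities $x^j\ge0$ read $-Az^j\le b+Mh^j$. Theorem 3 gives a finitely supported random integer vector $\zeta$ with $-A\zeta\le b$ and mean $\sum_j\lambda_jz^j$. Thus $b+A\zeta\in S$, and its mean is $\bar x$. ∎

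Next we describe $S_M$ by walks in a group-labelled cover, as is done for integer homology in [CFHJW, MSW].

**Proposition 9.** *The set $\operatorname{conv}S_M$ is a polyhedron with an extended formulation of size $O(M^r(|W|+1)(|E|+1))$. For $M=4(r+1)$, any linear function can be minimized over it in time $M^r\cdot\mathrm{poly}$.*

*Proof.* Let $U=\{0\}\cup\{\pm\mathbf e_w:w\in W\}$. Write each column of $N$ as $N_e=p_e+q_e$ with $p_e,q_e\in U$. Form a digraph $G_0$ on $U$ with two arcs labelled $e$ for each $e\in E$, namely $-p_e\to q_e$ and $-q_e\to p_e$. The *label vector* of a walk counts the occurrences of each label.

*Claim.* The non-negative vectors in $\Lambda$ are exactly the sums of label vectors of closed walks in $G_0$.

An arc $u\to u'$ labelled $e$ satisfies $N_e=u'-u$, so the label vector of a closed walk lies in $\Lambda$. Conversely, let $0\le x\in\Lambda$. Take $x_e$ copies of each $e$, each with two ends, of types $p_e$ and $q_e$. Since $Nx=0$, the types $\mathbf e_w$ and $-\mathbf e_w$ occur equally often. The number of ends of type $0$ is therefore even. Pair the ends so that paired ends have opposite types. This links the copies into cyclic sequences, each of which is a closed walk in $G_0$. The claim follows.

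The lattice $\Lambda$ is a direct summand of $\mathbb Z^E$. So the quotient map $\Lambda\to\Gamma$ extends to a homomorphism $\gamma:\mathbb Z^E\to\Gamma$, which can be computed using Smith normal forms.

Build a digraph $G_1$ with *hubs* $\alpha\in\Gamma$ and further nodes $(s,u,\alpha)\in U\times U\times\Gamma$. Its arcs are:

* unlabelled arcs in both directions between $\alpha$ and $(s,s,\alpha)$;
* an arc $(s,u,\alpha)\to(s,u',\alpha+\gamma(\mathbf e_e))$ labelled $e$, for every arc $u\to u'$ of $G_0$ labelled $e$.

By the claim, $S_M$ is the set of label vectors of walks from hub $0$ to hub $\gamma(b)$.

Consider the non-negative unit flows between these two hubs, or the non-negative circulations if the hubs coincide. Their image under the label map contains $\operatorname{conv}S_M$. Conversely, each such flow is a convex combination of paths plus a non-negative combination of cycles. The label vector $x$ of a cycle is non-negative and lies in $\Lambda$, so $S_M+Mx\subseteq S_M$. Hence the image equals $\operatorname{conv}S_M$. Counting the arcs of $G_1$ gives the size bound.

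To optimize, first test emptiness by reachability. If $G_0$ has a negative cycle, its label vector is a direction of unboundedness. Otherwise compute a potential $\pi$ on $U$ that makes all reduced arc costs non-negative. Give $(s,u,\alpha)$ the potential $\pi(u)-\pi(s)$, give the hubs potential $0$, and run Dijkstra's algorithm in $G_1$. ∎

**Corollary 10.** *Given rational $c\ge0$ and $E_0\subseteq E$, the problem $\min\{c^{\mathsf T}x:x\in S,\ x_e=0\text{ for }e\in E_0\}$ can be solved in time $(4r+4)^r\cdot\mathrm{poly}$.*

*Proof.* Take $M=4(r+1)$. The polyhedron $\operatorname{conv}S_M$ is generated by integer points and rays whose entries are at most the number of nodes of $G_1$. These have polynomial encoding length, since $r\le|E|$.

For such polyhedra, optimization and separation are equivalent in oracle-polynomial time, and an optimal vertex can be found when one exists [GLS, Chapter 6]. By Proposition 9 we can therefore separate over $\operatorname{conv}S_M$. Hence, within the stated time, we can optimize over
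$$\operatorname{conv}S_M\cap L\cap\{x:x_e=0\text{ for }e\in E_0\}.$$
By Proposition 8 this is a face of the pointed polyhedron $\operatorname{conv}S$. If it is non-empty, it has an optimal vertex, and that vertex belongs to $S$. ∎

## 4. The general algorithm

**Lemma 11.** *Let $(A,N)$ be a pair of defect $r$. Let $A'$ arise from $A$ by deleting rows and then deleting zero columns. In polynomial time one can find $N'$ such that $(A',N')$ is a pair of defect at most $r$.*

*Proof.* It suffices to delete one row $e$ of $A$. If column $e$ of $N$ has exactly one non-zero entry, delete that row of $N$. If it has two, replace those two rows by their sum or difference, whichever vanishes in column $e$. In all cases, then delete column $e$.

Column norms do not increase. The spaces $\ker N'$ and $\operatorname{im}A'$ are the coordinate projections of $\ker N$ and $\operatorname{im}A$. So the dimension of the quotient does not increase. ∎

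**Theorem 12.** *Let a pair $(A,N)$ of defect $r$ be given. Let $(a_i)_{i\in I}$ consist of the rows of $A$ and any number of further integer rows of $\ell_1$-norm at most $1$. Let $B_i\in\mathbb Z^{1\times k}$, and let $\psi_i$ be cost functions. Then*
$$\min\Bigl\{\sum_{i\in I}\psi_i(a_iz+B_it):\ z\in\mathbb Z^V,\ t\in\mathbb Z^k\Bigr\}\tag{5}$$
*can be solved in time $2^{O(k^2\log(k+1))}(4r+4)^r\cdot\mathrm{poly}$.*

*Proof.* After scaling and adding epigraph variables, (5) is an integer linear program. We use standard facts about such programs [Sch, Chapters 16–17]. A feasible program is unbounded exactly when its linear relaxation is. One can also compute an integer $R$ of polynomial length such that the box $\|(z,t)\|_\infty\le R$ contains a feasible point if one exists, and an optimal point if one exists. So we add these bounds, using rows $a_i$ of norm at most $1$.

Steps 1–3 treat the case $k=0$. Steps 1 and 2 are a version of the persistency argument of [NT, CFHJW, FJWY].

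**Step 1: a half-integral optimum.** Let $\Psi(z)=\sum_i\psi_i(a_iz)$. Find a real minimizer $\bar z$ by linear programming. If $\Psi\equiv+\infty$, report infeasibility.

The function $\Psi$ is finite and affine on the polytope
$$\{z:\lfloor a_i\bar z\rfloor\le a_iz\le\lceil a_i\bar z\rceil\text{ for all }i\}.$$
Take an optimal vertex $z^*$. It is the unique solution of a light system with integer right-hand side, so it is half-integral by Lemma 7.

By linear programming duality we can compute subgradients $\pi_i$ of $\psi_i$ at $a_iz^*$ with $\sum_i\pi_ia_i=0$. Define
$$\bar\psi_i(s)=\psi_i(a_iz^*+s)-\psi_i(a_iz^*)-\pi_is.$$
These functions are convex and non-negative, and they vanish at $0$. Moreover,
$$\Psi(z^*+\delta)=\Psi(z^*)+\sum_i\bar\psi_i(a_i\delta).\tag{6}$$

**Step 2: a homogeneous problem.** Let $V'=\{v:z_v^*\notin\mathbb Z\}$. Let $E'$ index the rows whose restriction to $V'$ has norm $2$. These are rows of $A$, and they vanish outside $V'$. Put $c_e^\pm=\bar\psi_e(\pm1)\in[0,\infty]$ for $e\in E'$. With the convention $\infty\cdot0=0$, consider
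$$\omega=\min\Bigl\{\sum_{e\in E'}\bigl(c_e^+(a_e\delta)_++c_e^-(-a_e\delta)_+\bigr):\ \delta\in(\tfrac12+\mathbb Z)^{V'}\Bigr\}.\tag{7}$$
Each $a_e\delta$ here is an integer. So (6) and convexity give $\Psi(z)\ge\Psi(z^*)+\omega$ for every integral $z$. In particular, $\omega=\infty$ implies infeasibility.

Suppose $\omega<\infty$, and let $\delta$ be optimal in (7). Set $\delta'_v=\frac12\operatorname{sign}\delta_v$ on $V'$ and $\delta'_v=0$ elsewhere. Then $z^*+\delta'$ is integral. We bound the terms of (6) according to the norm of the row on $V'$.

* *Norm 2.* Here $a_e\delta'\in\{0,\pm1\}$. If it is non-zero, then $a_e\delta$ is a non-zero integer of the same sign. So $\bar\psi_e(a_e\delta')$ is at most the corresponding term of (7).
* *Norm 1.* Here $a_iz^*\in\frac12+\mathbb Z$ and $a_i\delta'=\pm\frac12$. The function $\psi_i$ is affine with slope $\pi_i$ on the unit interval centred at $a_iz^*$. So $\bar\psi_i(a_i\delta')=0$.
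* *Norm 0.* Here $a_i\delta'=0$.

Thus $\Psi(z^*+\delta')\le\Psi(z^*)+\omega$, and $z^*+\delta'$ is optimal.

**Step 3: solving (7).** The problem splits over the connected components of the submatrix indexed by $E'\times V'$. Components without rows are trivial. Let $A'$ be any other component, and obtain $N'$ from Lemma 11. Substitute $\delta=\frac12\mathbf 1+z$. The vector $b=\frac12A'\mathbf 1$ is integral, and $N'b=0$.

Write $A'=A_1+A_2$, where every row of $A_1$ and $A_2$ is a signed unit vector. With one new variable $u_e$ per row, define
$$\hat A(z,u)=(A_1z+u,\ u-A_2z),\qquad\hat N=(N',\,-N'),\qquad\hat b=(b,0).$$
Then $(\hat A,\hat N)$ is a pair, $\hat A$ is connected, and $\hat N\hat b=0$. The kernel dimension and the rank both grow by the number of rows of $A'$, so the defect is still at most $r$.

The vectors $\hat b+\hat A(z,u)$ with $z,u$ integral are exactly the integer vectors $(x^+,x^-)$ for which $x^+-x^-=b+A'z$ with $z$ integral. So this component of (7) is an instance of Corollary 10, with costs $(c^+,c^-)$ and with the coordinates of infinite cost fixed to zero. We recover $z$ by solving a linear system over the integers. This completes the case $k=0$.

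**Step 4: the additional columns.** We guess residues and then minimize a convex-extensible value function, a scheme used for block-structured programs in [Li, 4B].

We need the following result of [VGZC]. Suppose a real function on the integer points of a ball of radius $\rho$ in $\mathbb R^k$ is the restriction of a convex function. Then it can be minimized in time $2^{O(k^2\log(k+1))}(\log\rho)^{O(1)}$, using only comparisons of its values at those points.

Put $M=4(k+1)$ and $\rho=k(R+1)$. Every integral $t$ with $\|t\|_\infty\le R$ has the form $t_0+Ms$, where $t_0\in\{0,\dots,M-1\}^k$, $s\in\mathbb Z^k$ and $\|s\|_2\le\rho$. We search over all such $t_0$ and $s$, and over all integral $z$ with $\|z\|_\infty\le R$.

Extend each $\psi_i$ to a finite convex function by prolonging its outer pieces, or by a constant if its domain is a point. Then add $C\cdot\operatorname{dist}(\cdot,\operatorname{dom}\psi_i)$, and call the result $\tilde\psi_i$. An infeasible integer point pays a penalty of at least $C$. So some $C$ of polynomial length makes every infeasible point of the search region worse than every feasible one.

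Define
$$f(t)=\min\Bigl\{\sum_i\tilde\psi_i(a_iz+B_it):\ z\in\mathbb Z^V,\ \|z\|_\infty\le R\Bigr\}.$$
This value is finite, and the case $k=0$ computes it.

Fix $t_0$ and put $h(s)=f(t_0+Ms)$. Suppose that $s=\sum_{j=1}^d\lambda_js^j$ is a convex combination with $d\le k+1$, where $s$ and all $s^j$ are integral. Let $z^j$ attain $h(s^j)$, and take $\zeta$ from Theorem 3. Then $\|\zeta\|_\infty\le R$.

Each $\tilde\psi_i$ is an affine function plus a non-negative combination of functions $(\,\cdot-\beta)_+$ with $\beta\in\mathbb Z$. The integers $\beta-B_i(t_0+Ms^j)$ are congruent modulo $M$ to their weighted mean $\beta-B_i(t_0+Ms)$. Applying Theorem 3 term by term gives
$$h(s)\le\mathbb E\sum_i\tilde\psi_i\bigl(a_i\zeta+B_i(t_0+Ms)\bigr)\le\sum_j\lambda_jh(s^j).$$

Consider the lower convex envelope of $h$ on the integer points of the ball. Its value at a point is given by a linear program with $k+1$ equations, so it is attained by a combination of at most $k+1$ points. By the last inequality, $h$ agrees with this envelope. Running the algorithm of [VGZC] for each of the $M^k$ choices of $t_0$ finishes the proof. ∎

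## 5. Surfaces and stable sets

*Proof of Theorems 1 and 2(a).* Take $A=\partial$, and let $N$ be the node–arc incidence matrix of $D$. The facial walks traverse each arc twice in total, so $\partial$ is light. It is connected because the dual graph is connected. Also $N^{\mathsf T}$ is light and $N\partial=0$.

The defect of this pair is the first real Betti number of the surface, which is $g-1$. Theorem 2(a) now follows from Propositions 8 and 9.

Theorem 1 is Theorem 12 applied to the cost functions $s\mapsto\psi_e(y_e+s)$. Linear constraints on $t$, scaled to be integral, correspond to further rows with $a_i=0$. ∎

*Proof of Corollary 4.* Let $A$ be the edge–vertex incidence matrix of $G$. It is light and connected. It has rank $|V|$, because $G$ is connected and non-bipartite.

For each even facial walk $e_1,\dots,e_{2\ell}$, give $N$ the row $x\mapsto\sum_i(-1)^ix_{e_i}$. Then $N^{\mathsf T}$ is light and $N\mathbf 1=0$. The alternating sums telescope, so $NA=0$.

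Consider a linear dependency among the rows of $N$, with coefficient zero assigned to the odd faces. Distinct faces that share an edge have coefficients of equal absolute value. Since the dual graph is connected, the space of dependencies has dimension at most one. By Euler's formula,
$$r\le|E|-(|F|-q-1)-|V|=g+q-1.$$
Theorem 12 gives the algorithm, with the weights and the bounds $0\le z\le\mathbf 1$ placed on rows of norm $1$.

For the formulation we use the identity
$$\operatorname{STAB}(G)=\operatorname{conv}\{z\in\mathbb Z^V:Az\le\mathbf 1\}\cap[0,1]^V\tag{8}$$
from [CFHJW]. The injective map $z\mapsto\mathbf 1-Az$ sends the convex hull in (8) onto $\operatorname{conv}S$ for the pair $(-A,N)$ with $b=\mathbf 1$. Now apply Propositions 8 and 9. ∎

## 6. The modulus must grow linearly

Fix integers $t>M\ge1$. Let $G_t$ consist of a vertex $o$, disjoint triangles $u_iv_iw_i$ for $1\le i\le t$, and the additional edges
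$$ov_i\ \ (1\le i\le t),\qquad w_iu_{i+1}\ \ (1\le i<t),\qquad ou_1,\qquad w_to.$$
This graph has $3t+1$ vertices and $5t+1$ edges. Let $A$ be its edge–vertex incidence matrix.

**Every integral $z$ with $Az\le\mathbf 1$ satisfies $\mathbf 1^{\mathsf T}z\le t$.** Each triangle contributes at most $1$, which settles the case $z_o\le0$. If $z_o\ge1$, then $z_{u_1}\le0$ and all $z_{v_i}\le0$. The remaining vertices are perfectly matched by the $t$ edges $w_iu_{i+1}$ and $w_to$, so they contribute at most $t$.

For $1\le i\le t$, let $h^i$ be the indicator vector of the edge $ov_i$, and let $z^i$ be the indicator vector of
$$\{o,v_i\}\cup\{w_j:j<i\}\cup\{u_j:j>i\}.$$
This set has $t+1$ vertices and spans only the edge $ov_i$. Let $z^0$ equal $-M$ at $o$, $1$ at every $v_i$, and $0$ elsewhere. Put $h^0=-\sum_{i=1}^th^i$. Then
$$Az^j\le\mathbf 1+Mh^j\quad(0\le j\le t),\qquad\sum_{j=0}^th^j=0.$$
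But the average $\bar z$ of $z^0,\dots,z^t$ satisfies
$$\mathbf 1^{\mathsf T}\bar z=t+\frac{t-M}{t+1}>t.$$
So the conclusion of Theorem 3, with $d=t+1$, fails for every modulus $M<d-1$.

*Proof of Theorem 2(b).* Take $t=M+1$. Embed $G_t$ with an arbitrary rotation system and signature $-1$ on every edge. The triangles are one-sided, so the surface is non-orientable. By Euler's formula there are at most $2t+1$ faces.

While there is more than one face, choose an edge lying on two distinct faces. Add a parallel edge of signature $-1$, inserting its two ends into corners of these two different faces. This merges the two faces. We end with one face and at most $7t+1$ edges, so the Euler genus is at most $4t+1=4M+5$. Extend $A$ and the vectors $h^j$ by copying their entries to the parallel edges.

Since all signatures are $-1$, the dual graph has an orientation $D$ in which all facial walks are directed, so that $\partial=A$ [MSW, Section 4.3]. The digraph $D$ has a single node, so every vector is a circulation.

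The points $x^j=\mathbf 1+Mh^j-Az^j\ge0$ therefore lie in $Q_M(D,\mathbf 1)$. Their average $\mathbf 1-A\bar z$ also lies in $L(D,\mathbf 1)$. It does not lie in $P(D,\mathbf 1)$, because $A$ is injective and $\mathbf 1^{\mathsf T}\bar z>t$. ∎

Thus a running time of $2^{O(g)}\cdot\mathrm{poly}$ cannot be reached merely by lowering the modulus. Whether it can be reached in another way is left open.
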